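\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\FF{{\mathbf F}}
\def\CC{{\mathbf C}}
\def\AAA{{\mathbf A}}
\def\QQ{{\mathbf Q}}
\def\one{{\mathbf 1}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\def\brho{{\boldsymbol\rho}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fpt}{fpt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{$F$-jumping exponents and finite periods}
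\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. Primary 13A35; Secondary 14F10, 14F18, 11G25.}

\begin{abstract}
We describe how the $F$-jumping exponents of a polynomial with integer coefficients, or equivalently its Bernstein-Sato polynomials in characteristic $p$, depend on $p$. For large $p$ they are determined by the vanishing of finitely many finite periods, that is, of fixed linear combinations of entries of Hasse-Witt matrices. Conversely, the vanishing of any finite period is detected by $F$-pure thresholds, outside a set of primes of arbitrarily small density. It follows that $F$-jumping exponents can be computed in average polynomial time, and that $F$-pure thresholds detect anomalous primes and splitting in arbitrary number fields.
\end{abstract}

\maketitle

\section{Introduction}

In this note we determine what kind of function of the prime $p$ an $F$-pure threshold can be. Let $f\in\ZZ[x_1,\ldots,x_n]$ be nonconstant, and let $f_p$ be its reduction mod $p$. The test ideals $\tau(f_p^{\lambda})$ of Hara and Yoshida \cite{HY} decrease as $\lambda$ grows. The positive values of $\lambda$ at which they change are the \emph{$F$-jumping exponents}, and the smallest of these is the \emph{$F$-pure threshold} $\fpt(f_p)$. Musta\c t\u a \cite{Mu1} showed that knowing the $F$-jumping exponents is the same as knowing a sequence of polynomials $b_{f_p}^{(e)}$, the analogues in characteristic $p$ of the Bernstein-Sato polynomial $b_f$.

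The problem of describing these invariants as $p$ varies was raised by Musta\c t\u a, Takagi and Watanabe \cite[\S 3]{MTW}. In many examples $\fpt(f_p)$ is a rational function of $p$ on each congruence class. For the cone over an elliptic curve it depends instead on whether the Hasse invariant vanishes. We will see that the general answer involves the following generalization of the Hasse invariant.

Let $\psi$ be the linear operator on Laurent polynomials over $\FF_p$ that takes $x^{pv}$ to $x^v$ and kills all other monomials. A \emph{finite period} is a sequence $\omega=(\omega(p))_p\in\prod_p\FF_p$ of the form
\begin{equation}\label{eq_def}
\omega(p)=\mu\bigl(\psi(gh^{p-1})\bigr),
\end{equation}
where $g,h\in\ZZ[x_1^{\pm1},\ldots,x_m^{\pm1}]$ and $\mu\colon \ZZ[x_1^{\pm1},\ldots,x_m^{\pm1}]\to\ZZ$ is linear. None of $g$, $h$, $\mu$ depends on $p$. The finite periods form a ring. It contains the entries of the Hasse-Witt matrices of projective hypersurfaces, and the number of $\FF_p$-points, taken mod $p$, of any scheme of finite type over $\ZZ$. We say that a set of primes is \emph{constructible} if it is a Boolean combination of finite sets and of zero sets
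$$\cZ(\omega)=\{p\mid\omega(p)=0\}.$$
Congruence classes, for instance, are constructible.

If $\rho\in\QQ$ has denominator prime to $p$, we write $\langle\rho\rangle_p$ for the integer in $\{0,\ldots,p-1\}$ congruent to $\rho$. To an eventually periodic sequence $\brho=(\rho_1,\rho_2,\ldots)$ of rational numbers we attach
$$\lambda_{\brho}(p)=\sum_{i\geq1}\frac{\langle\rho_i\rangle_p}{p^i}.$$
If $N$ is a common denominator of the $\rho_i$, then for $p\gg0$ this is a rational function of $p$ on each class mod $N$.

\begin{thmA}
Let $f\in\ZZ[x_1,\ldots,x_n]$ be nonconstant. There is a finite set $\Sigma$ of eventually periodic sequences of roots of $b_f$, and for each $\brho\in\Sigma$ there are a constructible set of primes $P_{\brho}$ and a finite set $G_{\brho}$ of polynomials whose coefficients are finite periods, such that for $p\gg0$ the following hold:
\begin{enumerate}
\item[i)] The $F$-jumping exponents of $f_p$ in $(0,1]$ are the numbers $\lambda_{\brho}(p)$, for those $\brho\in\Sigma$ with $p\in P_{\brho}$.
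\item[ii)] If $p\in P_{\brho}$, then $\tau(f_p^{\lambda_{\brho}(p)})$ is generated by the values at $p$ of the elements of $G_{\brho}$.
\end{enumerate}
\end{thmA}

Our second result is a converse. No smaller class of conditions on $p$ would suffice, even for the first jumping exponent.

\begin{thmB}
Let $\omega$ be a finite period and let $\epsilon>0$. There are finitely many disjoint arithmetic progressions, together containing a set of primes of density $>1-\epsilon$, with the following property. For each of them there are a polynomial $F$ over $\ZZ$ and a rational function $\theta$ over $\QQ$ such that for every prime $p$ in the progression
$$\fpt(F_p)>\theta(p)\quad\text{if and only if}\quad\omega(p)\neq0.$$
\end{thmB}

The polynomial $F$ and the function $\theta$ are explicit (see Theorem~\ref{thm_converse}). We draw three consequences. First, the existence of densities for the formulas giving $\fpt(f_p)$ is equivalent to the existence of densities for the zero sets of finite periods. Second, for fixed $f$, all test ideals and $F$-jumping exponents of $f_p$, for all $p\leq T$, can be computed in $T(\log T)^{O(1)}$ bit operations. Third, $F$-pure thresholds detect much more than ordinarity. For example, they detect the primes at which an elliptic curve has a prescribed Frobenius trace.

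We mention the earlier work that is closest to ours. The congruence between $F$-thresholds and the roots of $b_f$ is due to \cite{MTW}. Together with results of Blickle, Musta\c t\u a and Smith \cite{BMS1}, it readily gives the finite set $\Sigma$ of candidates. The content of Theorem~A is the rule that decides which candidates occur, and the description of the ideals. Exact formulas are known for special classes, such as diagonal hypersurfaces \cite{He} and cones over Calabi-Yau hypersurfaces \cite{BhS}; general estimates are in \cite{MZ}. Musta\c t\u a and Srinivas \cite{MS}, \cite{Mu2} related the equality of test ideals and multiplier ideals to the bijectivity of Frobenius on coherent cohomology. Theorems A and B do something similar for all the ways in which that equality can fail. The idea of treating a sequence of Frobenius matrix entries as a period is not ours; see Rosen \cite{Ro}. We use only the elementary definition (\ref{eq_def}).

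We do not prove the conjecture, stated in \cite[\S 3]{Mu1}, that test ideals and multiplier ideals agree for infinitely many primes (see \cite{Sh} for a recent special case). Our results show that the set of such primes is constructible, but not that it is infinite.

\bigskip

In \S 2 we recall what we need about test ideals and functional equations, and in \S 3 we establish the basic properties of finite periods. The main step towards Theorem~A is in \S 4, where we use $b$-functions to generate a Frobenius root by a list of elements that does not depend on $p$. Theorem~A is proved in \S 5, and Theorem~B in \S 6. We close with some questions.

\section{Test ideals and Bernstein-Sato polynomials}

Let $R=\FF_p[x_1,\ldots,x_n]$, let $\frm=(x_1,\ldots,x_n)$, and put $\one=(1,\ldots,1)$. We write $[x^u]g$ for the coefficient of $x^u$ in $g$. The \emph{Cartier operator} $\kappa\colon R\to R$ is given by
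\begin{equation}\label{eq_kappa}
\kappa(g)=x^{-\one}\psi(x^{\one}g).
\end{equation}
It satisfies $\kappa(h^pg)=h\kappa(g)$, hence it takes ideals to ideals. If $g=\sum_ug_u^{p^e}x^u$, with $u\in\{0,\ldots,p^e-1\}^n$, then $g_u=\kappa^e(x^{(p^e-1)\one-u}g)$, and the $g_u$ generate $\kappa^e(gR)$. It follows that for any ideals $\frb$ and $I$
\begin{equation}\label{eq_adjoint}
\kappa^e(\frb)\subseteq I\quad\text{if and only if}\quad\frb\subseteq I^{[p^e]}.
\end{equation}
Thus $\kappa^e(\frb)$ is the Frobenius root $\frb^{[1/p^e]}$ of \cite{BMS1}.

Let $f\in R$ be nonconstant. We use the following facts from \cite{BMS1} and \cite{BMS2}.
\begin{enumerate}
\item[(a)] For all $m,e\geq0$ we have $\tau(f^{m/p^e})=\kappa^e(f^mR)$.
\item[(b)] The ideals $\tau(f^{\lambda})$ decrease with $\lambda$, and $\tau(f^{\lambda})=\tau(f^{\lambda+\epsilon})$ for $0<\epsilon\ll1$.
\item[(c)] We have $\tau(f^{\lambda+1})=f\cdot\tau(f^{\lambda})$.
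\item[(d)] If $\lambda$ is an $F$-jumping exponent, then so is $p\lambda$.
\end{enumerate}
In particular, $\tau(f^{\lambda})=R$ if and only if $\lambda<\fpt(f)$, and $\fpt(f)\leq1$. By the main theorem of \cite{Mu1}, the polynomial $b_f^{(e)}$ has simple roots, and these are the numbers $(\lceil p^e\lambda\rceil-1)/p^e$, with $\lambda\in(0,1]$ an $F$-jumping exponent. Therefore Theorem~A also describes $b_{f_p}^{(e)}$ for all $e$ at once.

We now turn to characteristic zero. For nonconstant $f\in\QQ[x_1,\ldots,x_n]$, the polynomial $b_f$ is the monic polynomial of least degree for which there is an equation
\begin{equation}\label{eq_bernstein}
b_f(s)f^s=P(s)\cdot f^{s+1},\qquad P(s)\in\QQ\langle x,\partial\rangle[s].
\end{equation}
Its roots are negative rational numbers \cite{Ka1}. We also need the standard twisted version of this result.

\begin{theorem}[\cite{Ka2}, \cite{Sa}]\label{thm_twisted}
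Let $K$ be a finitely generated field of characteristic zero. Let $w,g,g_1,\ldots,g_m\in K[x_1,\ldots,x_n]$, with $g$ and the $g_i$ nonzero, and let $\alpha_1,\ldots,\alpha_m\in\QQ$. There are a monic $b\in\QQ[s]$ with rational roots and $P(s)\in K\langle x,\partial\rangle[s]$ such that
\begin{equation}\label{eq_twisted}
b(s)\,w\,g_1^{\alpha_1}\cdots g_m^{\alpha_m}g^s=P(s)\cdot w\,g_1^{\alpha_1}\cdots g_m^{\alpha_m}g^{s+1}.
\end{equation}
\end{theorem}

Here the powers are formal symbols, differentiated by the usual rules. We indicate how the statement follows from the references. Put $G=gg_1\cdots g_m$. Over $\CC$, the $D$-module $\CC[x,1/G]g_1^{\alpha_1}\cdots g_m^{\alpha_m}$ is a direct summand of the push-forward of the structure sheaf of a Kummer cover of $(G\neq0)$. That push-forward underlies a mixed Hodge module, so its $V$-filtration along $g$ is indexed by $\QQ$. Equivalently, each of its sections has a $b$-function with rational roots. To descend from $\CC$ to $K$, embed $K$ in $\CC$ and note that, once $b$ is fixed, (\ref{eq_twisted}) is a linear system over $K$ in the coefficients of $P$.

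\section{Finite periods}

The exponents occurring in $\psi(gh^{p-1})$ lie in the convex hull of those occurring in $g$ and $h$. Hence only finitely many values of $\mu$ matter in (\ref{eq_def}).

\begin{lemma}\label{lem_ring}
The finite periods form a subring of $\prod_p\FF_p$.
\end{lemma}

\begin{proof}
Taking $g=h=1$ gives the constants. Suppose that $\omega_i$ is defined by $(g_i,h_i,\mu_i)$, for $i=1,2$. For the product, we use disjoint sets of variables and the triple $(g_1g_2,h_1h_2,\mu_1\otimes\mu_2)$. For the sum, we add variables $t_1,t_2$ and put $g=t_1g_1+t_2g_2$ and $h=t_1h_1+t_2h_2$. Since $gh^{p-1}$ is homogeneous of degree $p$ in $t_1,t_2$, we have
$$\psi(gh^{p-1})=t_1\psi(g_1h_1^{p-1})+t_2\psi(g_2h_2^{p-1}).$$
It remains to choose $\mu$ with $\mu(t_iq)=\mu_i(q)$ for every Laurent polynomial $q$ in the original variables.
\end{proof}

\begin{lemma}\label{lem_normal}
Every finite period can be written as
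\begin{equation}\label{eq_normal}
\omega(p)=\sum_v\mu_v\cdot[x^{pv-\one}](gh^{p-1}),
\end{equation}
where $g,h\in\ZZ[x_1,\ldots,x_n]$ are homogeneous of degrees $D-n$ and $D$, with $D>n$, the $\mu_v$ are integers, and $v$ runs over the vectors of $n$ positive integers with sum $D$.
\end{lemma}

\begin{proof}
Start with (\ref{eq_def}) in $n-1$ variables, and replace $x_i$ by $x_i/x_n$. This commutes with $\psi$, and makes $g$ and $h$ homogeneous of degree zero. Multiplying both $g$ and $h$ by $x^{c\one}$ multiplies $\psi(gh^{p-1})$ by $x^{c\one}$, which can be absorbed in $\mu$. For $c\gg0$ we get polynomials of degree $D=nc>n$ that are divisible by $x^{\one}$. Finally, replace $g$ by $g/x^{\one}$.
\end{proof}

Recall that $([x^{pv-u}]h^{p-1})_{v,u}$, with $u$ and $v$ running over the vectors in the lemma, is the Hasse-Witt matrix of the hypersurface $(h=0)$. Thus the finite periods are exactly the integer linear combinations of entries of such matrices, when we allow nonreduced hypersurfaces.

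The next lemma shows that fractional powers give nothing new.

\begin{lemma}\label{lem_fractional}
Let $g,h_1,\ldots,h_m$ be Laurent polynomials over $\ZZ$ and let $\alpha_1,\ldots,\alpha_m\in\QQ$. For every $v$ there is a finite period whose value at each $p\gg0$ is
$$[x^v]\,\psi\bigl(g\,h_1^{\langle\alpha_1\rangle_p}\cdots h_m^{\langle\alpha_m\rangle_p}\bigr).$$
\end{lemma}

\begin{proof}
Write $\alpha_i=c_i/N$ and add variables $y_1,\ldots,y_m$. Modulo $p$ we have
$$y_i^{-c_i}(1-y_i^Nh_i)^{p-1}=\sum_{j=0}^{p-1}y_i^{Nj-c_i}h_i^j.$$
If $p\nmid N$, the exponent of $y_i$ is divisible by $p$ exactly when $j=\langle\alpha_i\rangle_p$. Therefore we obtain $\psi(g\prod_ih_i^{\langle\alpha_i\rangle_p})$ by setting all $y_i=1$ in
$$\psi\Bigl(g\prod_iy_i^{-c_i}\cdot\prod_i(1-y_i^Nh_i)^{p-1}\Bigr).$$
Setting $y_i=1$ and taking the coefficient of $x^v$ is a linear map independent of $p$.
\end{proof}

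\begin{example}\label{ex_congruence}
Let $N\geq2$ and $0<c<N$. The coefficient of $y^c$ in $\psi(y^{-1}(1-y^N)^{p-1})$ is, for $p\gg0$, equal to $1$ if $cp\equiv-1\pmod N$, and to $0$ otherwise. Hence congruence classes are constructible.
\end{example}

\begin{example}\label{ex_count}
If $\cX$ is a scheme of finite type over $\ZZ$, then $(\#\cX(\FF_p)\bmod p)_p$ is a finite period. Indeed, by cutting $\cX$ into pieces we may assume that it is defined by $h_1=\cdots=h_r=0$ in an $n$-dimensional torus. The characteristic function of $\cX(\FF_p)$ is then $\prod_i(1-h_i^{p-1})$. After expanding this product, it is enough to note that
$$\sum_{a\in(\FF_p^*)^n}h(a)^{p-1}=(-1)^n\sum_v[x^v]\,\psi(x^vh^{p-1}),$$
where $v$ runs over the lattice points in the Newton polytope of $h$.
\end{example}

\begin{lemma}\label{lem_ideals}
Let $G$ and $G'$ be finite sets of polynomials in $x_1,\ldots,x_n$ whose coefficients are finite periods. The set of primes $p$ for which $G(p)$ and $G'(p)$ generate the same ideal is constructible.
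\end{lemma}

\begin{proof}
By Hermann's theorem \cite{Her}, if $q\in(q_1,\ldots,q_r)$ in a polynomial ring over a field, then $q=\sum_ia_iq_i$ with the degrees of the $a_i$ bounded in terms of $n$, $r$ and the degrees of $q,q_1,\ldots,q_r$. Each membership that we need to test is therefore the equality of the ranks of two matrices of fixed size whose entries are finite periods. Their minors are finite periods by Lemma~\ref{lem_ring}.
\end{proof}

\section{Generators of Frobenius roots}

The ideal $\kappa(gR)$ is generated by the $p^n$ elements $\kappa(x^ug)$, with $u\in\{0,\ldots,p-1\}^n$. In this section we show that, for the polynomials $g$ that concern us, it suffices to use those $u$ that are congruent mod $p$ to one of finitely many rational vectors. The argument is modeled on the fact that the initial exponents of the series solutions of a holonomic system are zeros of an indicial ideal (see \cite[Chap.~2]{SST}).

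We first make Theorem~\ref{thm_twisted} uniform in $w$. This is needed since we will apply it to polynomials $w$ that vary with $p$. Let $V\subset\ZZ[x_1,\ldots,x_n]$ be the group of polynomials of degree $\leq d$, and put $V_p=V\otimes\FF_p\subset R$.

\begin{lemma}\label{lem_uniform}
Let $g,g_1,\ldots,g_m\in\ZZ[x_1,\ldots,x_n]$ be nonzero, and let $\alpha_1,\ldots,\alpha_m\in\QQ$. There is a finite set $B\subset\QQ$ with the following property for $p\gg0$. Let $w\in V_p$, let $I\subseteq R$ be an ideal, and put $q=w\prod_ig_i^{\langle\alpha_i\rangle_p}$. If $a\geq0$ is such that
$$qg^a\notin I^{[p]}\quad\text{and}\quad qg^{a+1}\in I^{[p]},$$
then $a$ is congruent mod $p$ to an element of $B$.
\end{lemma}

\begin{proof}
We view $w$ as an $\FF_p$-point of the affine space over $\ZZ$ attached to $V$. By Noetherian induction, it is enough to show that every integral closed subscheme $S$ of this space has a nonempty open subset $U$ such that the assertion holds, with some finite set $B$, for all $w\in U(\FF_p)$ and $p\gg0$. If $S$ does not dominate $\Spec\ZZ$, there is nothing to prove.

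Otherwise, apply Theorem~\ref{thm_twisted} over the function field of $S$, to the polynomial given by the generic point. Choose an affine open subset $U\neq\emptyset$ on which the coefficients of $P$ are regular and the denominators of the $\alpha_i$ and of the roots of $b$ are invertible. After removing the formal powers and clearing a power of $gg_1\cdots g_m$, equation (\ref{eq_twisted}) becomes an identity in $\cO(U)[x,s]$. We specialize it at $w\in U(\FF_p)$ and $s=a$. The rules for differentiating a power depend only on the exponent mod $p$, and $gg_1\cdots g_m$ is nonzero mod $p$ for $p\gg0$. We thus get in $R$ an equality
$$b(a)\,qg^a=\overline{P}\cdot(qg^{a+1}),\qquad\overline{P}\in\FF_p\langle x,\partial\rangle.$$
The ideal $I^{[p]}$ is preserved by the $\partial_i$, so $b(a)=0$ in $\FF_p$. We take for $B$ the set of roots of $b$.
\end{proof}

For $\beta\in\QQ^n$ we define $\langle\beta\rangle_p$ componentwise.

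\begin{proposition}\label{prop_generators}
Let $f\in\ZZ[x_1,\ldots,x_n]$ be nonzero and homogeneous, and let $\rho\in\QQ$. There is a finite set $E_{\rho}\subset\QQ^n$ such that for $p\gg0$ and every homogeneous $w\in V_p$, the ideal $\kappa(wf^{\langle\rho\rangle_p}R)$ is generated by the elements
$$\Phi_{\rho,\beta}(w):=\kappa\bigl(x^{\langle\beta\rangle_p}f^{\langle\rho\rangle_p}w\bigr),\qquad\beta\in E_{\rho}.$$
\end{proposition}

\begin{proof}
Given $\beta_1,\ldots,\beta_{i-1}\in\QQ$, let $B(\beta_1,\ldots,\beta_{i-1})$ be the set provided by Lemma~\ref{lem_uniform} for $g=x_i$ and the polynomials $f,x_1,\ldots,x_{i-1}$, with exponents $\rho,\beta_1,\ldots,\beta_{i-1}$. Let $E_{\rho}$ consist of those $\beta$ with $\beta_i\in B(\beta_1,\ldots,\beta_{i-1})$ for all $i$. This set is finite. Its definition uses the lemma finitely many times, and we take $p$ large enough for all of them.

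Put $q=wf^{\langle\rho\rangle_p}$ and $J=\kappa(qR)$, and let $J'\subseteq J$ be generated by the $\Phi_{\rho,\beta}(w)$, with $\beta\in E_{\rho}$. Both ideals are homogeneous. By the graded Nakayama lemma, it is enough to show that $I:=J'+\frm J$ is equal to $J$.

Suppose that $I\neq J$. By (\ref{eq_adjoint}) we have $q\notin I^{[p]}$ and $q\in J^{[p]}$. The latter gives $x_i^pq\in I^{[p]}$ for every $i$. We define $u_1,\ldots,u_n$ in turn, taking $u_i$ to be the largest integer such that
$$x_1^{u_1}\cdots x_i^{u_i}q\notin I^{[p]}.$$
Then $0\leq u_i\leq p-1$. Applying Lemma~\ref{lem_uniform} successively for $i=1,\ldots,n$, we see that $u=\langle\beta\rangle_p$ for some $\beta\in E_{\rho}$. In particular, $\kappa(x^uq)\in J'\subseteq I$.

The maximality of $u_i$ gives $x_ix^uq\in I^{[p]}$ for every $i$, hence $\kappa(\frm x^uq)\subseteq I$. Since $R=\FF_p\oplus\frm$, we conclude that $\kappa(x^uqR)\subseteq I$. By (\ref{eq_adjoint}) this means that $x^uq\in I^{[p]}$, contradicting the choice of $u_n$.
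\end{proof}

\begin{lemma}\label{lem_operators}
If $f$ is homogeneous of degree $d$, then $\Phi_{\rho,\beta}$ is a linear endomorphism of $V_p$ that takes homogeneous elements to homogeneous elements. For $p\gg0$, the entries of its matrix in the monomial basis are the values at $p$ of finite periods.
\end{lemma}

\begin{proof}
For $w\in V_p$, the polynomial $x^{\langle\beta\rangle_p}f^{\langle\rho\rangle_p}w$ has degree at most $n(p-1)+pd$. The operator $\kappa$ takes a form of degree $j$ to zero or to a form of degree $(j-n(p-1))/p$. This proves the first assertion. The second follows from (\ref{eq_kappa}) and Lemma~\ref{lem_fractional}, applied to $f,x_1,\ldots,x_n$.
\end{proof}

\section{The test ideals of the reductions mod $p$}

We fix $f\in\ZZ[x_1,\ldots,x_n]$ of degree $d\geq1$, and put $L=\binom{n+d}{n}$, the rank of $V$. Let $\Sigma$ be the set of sequences $\brho$ of roots of $b_f$ for which there are $i_0\geq0$ and $j\geq1$, with $i_0+j\leq L$, such that $\rho_{i+j}=\rho_i$ for all $i>i_0$. This is a finite set. The following lemma combines arguments from \cite{MTW} and \cite{BMS1}.

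\begin{lemma}\label{lem_candidates}
If $p\gg0$, then every $F$-jumping exponent of $f_p$ in $(0,1]$ is equal to $\lambda_{\brho}(p)$ for some $\brho\in\Sigma$.
\end{lemma}

\begin{proof}
If $m\leq p^e$, then $\kappa^e(f_p^mR)$ is generated in degrees $\leq md/p^e\leq d$. By (a) and (b), every $\tau(f_p^{\lambda})$ with $\lambda\leq1$ is therefore generated by its intersection with $V_p$. It follows that there are at most $L$ jumping exponents in $(0,1]$.

Let $\lambda=\sum_{i\geq1}c_i/p^i$ be one of them, written in base $p$ with infinitely many nonzero digits. By (c) and (d), the shifted number $p\lambda-c_1\in(0,1]$ is again a jumping exponent. Hence the sequence $(c_i)$ has at most $L$ distinct shifts.

Since $\lambda\in(c_1/p,(c_1+1)/p]$, we have $\kappa(f_p^{c_1}R)\neq I$, where $I=\kappa(f_p^{c_1+1}R)$. Thus $f_p^{c_1}\notin I^{[p]}$ and $f_p^{c_1+1}\in I^{[p]}$. Reducing (\ref{eq_bernstein}) mod $p$ and setting $s=c_1$ shows that $c_1$ is congruent to a root of $b_f$. Applying this to the shifts of $\lambda$, we get $c_i=\langle\rho_i\rangle_p$ for roots $\rho_i$ of $b_f$. For $p\gg0$ distinct roots remain distinct mod $p$, so $(\rho_i)\in\Sigma$.
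\end{proof}

\begin{proposition}\label{prop_words}
Let $\rho_1,\ldots,\rho_e\in\QQ$, and put $m(p)=\sum_{i=1}^e\langle\rho_i\rangle_p\,p^{e-i}$. There are finite sets $G^-$ and $G^+$ of polynomials whose coefficients are finite periods such that, for $p\gg0$, the sets $G^-(p)$ and $G^+(p)$ generate $\tau(f_p^{m(p)/p^e})$ and $\tau(f_p^{(m(p)+1)/p^e})$, respectively.
\end{proposition}

\begin{proof}
Suppose first that $f$ is homogeneous. For an ideal $J$, put $T_i(J)=\kappa(f_p^{\langle\rho_i\rangle_p}J)$. Since $\kappa(h^pg)=h\kappa(g)$, we have
$$\kappa^e(f_p^{m(p)}J)=T_1\circ\cdots\circ T_e(J).$$
By (a), the two test ideals are obtained by taking $J=R$ and $J=f_pR$. Suppose that $J$ is generated by homogeneous elements $w_j\in V_p$. By Proposition~\ref{prop_generators} and Lemma~\ref{lem_operators}, the ideal $T_i(J)$ is then generated by the homogeneous elements $\Phi_{\rho_i,\beta}(w_j)\in V_p$, with $\beta\in E_{\rho_i}$. The two ideals are therefore generated by
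$$\Phi_{\rho_1,\beta^{(1)}}\circ\cdots\circ\Phi_{\rho_e,\beta^{(e)}}(w),\qquad\beta^{(i)}\in E_{\rho_i},$$
with $w=1$ and $w=f_p$, respectively. Their coefficients are finite periods by Lemmas~\ref{lem_ring} and \ref{lem_operators}.

In general, let $\widetilde f\in\ZZ[x_0,\ldots,x_n]$ be the homogenization of $f$, and write $\widetilde f_p^{\,m}=\sum_ug_u^{p^e}x^u$, with $u\in\{0,\ldots,p^e-1\}^{n+1}$. If $g_u\neq0$, then $u_0+\cdots+u_n\equiv md\pmod{p^e}$, so $u_0$ is determined by $u_1,\ldots,u_n$. Setting $x_0=1$ thus gives the corresponding expansion of $f_p^m$. Hence it takes generators of $\tau(\widetilde f_p^{\,m/p^e})$ to generators of $\tau(f_p^{m/p^e})$, and we are done by the homogeneous case.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $e=L+L^2$. Any two elements of $\Sigma$ have a common period $\leq L^2$ after their first $L$ terms. Therefore an element of $\Sigma$ is determined by its first $e$ terms.

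For $\brho\in\Sigma$, let $m_{\brho}(p)$, $G^-_{\brho}$ and $G^+_{\brho}$ be given by Proposition~\ref{prop_words} for $\rho_1,\ldots,\rho_e$. When $p\gg0$, the roots of $b_f$ are distinct and nonzero mod $p$. Hence the intervals
$$\left(\frac{m_{\brho}(p)}{p^e},\frac{m_{\brho}(p)+1}{p^e}\right],\qquad\brho\in\Sigma,$$
are disjoint, and the one indexed by $\brho$ contains $\lambda_{\brho}(p)$. By Lemma~\ref{lem_candidates}, no other point of this interval can be a jumping exponent.

It follows that $\tau(f_p^{\lambda_{\brho}(p)})$ is generated by $G^+_{\brho}(p)$, and that $\lambda_{\brho}(p)$ is a jumping exponent if and only if $G^-_{\brho}(p)$ and $G^+_{\brho}(p)$ generate different ideals. The set $P_{\brho}$ defined by this last condition is constructible by Lemma~\ref{lem_ideals}. We take $G_{\brho}=G^+_{\brho}$.
\end{proof}

\begin{corollary}\label{cor_fpt}
There is a finite set of rational functions over $\QQ$ such that, for $p\gg0$, the number $\fpt(f_p)$ is the value at $p$ of one of them. For every rational function $Q$, the set $\{p\mid\fpt(f_p)=Q(p)\}$ is constructible.
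\end{corollary}

\begin{proof}
Let $N$ be a common denominator of the roots of $b_f$. By Example~\ref{ex_congruence}, we may restrict to one class mod $N$. On this class, for $p\gg0$, each $\langle\rho\rangle_p$ is an affine function of $p$, so each $\lambda_{\brho}(p)$ is a rational function of $p$. The equalities and inequalities among these functions and $Q$ do not depend on $p\gg0$. The condition $\fpt(f_p)=Q(p)$ is thus a Boolean combination of the conditions $p\in P_{\brho}$.
\end{proof}

\begin{corollary}\label{cor_multiplier}
The set of primes $p$ such that $\tau(f_p^{\lambda})$ is the reduction of the multiplier ideal $\cJ(f^{\lambda})$ for every $\lambda$ is constructible.
\end{corollary}

\begin{proof}
Both families are multiplied by $f$ when $\lambda$ increases by $1$, so it is enough to compare them for $\lambda\leq1$. In this range there are finitely many multiplier ideals, and we choose generators for them over $\ZZ$. Equality of the two sets of jumping exponents is a constructible condition, as in the previous proof. Equality of the ideals at these exponents is constructible by Theorem~A ii) and Lemma~\ref{lem_ideals}.
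\end{proof}

\begin{corollary}\label{cor_algorithm}
For fixed $f$, there is an algorithm that computes the $F$-jumping exponents of $f_p$ in $(0,1]$, and generators of the corresponding test ideals, for all primes $p\leq T$ with $f_p\neq0$, in $T(\log T)^{O(1)}$ bit operations.
\end{corollary}

\begin{proof}
Harvey \cite[\S 4]{Ha} showed that for a fixed form $h$ of degree $D$ over $\ZZ$, the residues mod $p$ of the coefficients $[x^{pv-u}]h^{p-1}$, where $x^u$ and $x^v$ are monomials of degree $D$, can be computed for all $p\leq T$ in $T(\log T)^{O(1)}$ bit operations. By Lemma~\ref{lem_normal}, the same holds for every finite period. By Theorem~A, what remains for each large $p$ is a bounded number of operations on integers with $O(\log p)$ digits. The finitely many other primes cost a constant.
\end{proof}

\section{Detecting finite periods by $F$-pure thresholds}

We now prove the converse. Our only tool is the following well-known property of Fermat polynomials (see, for example, \cite{He}).

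\begin{lemma}\label{lem_fermat}
Let $\chi=y_1^k+\cdots+y_k^k$, and let $p\equiv r\pmod k$, with $1\leq r<k$. Modulo $(y_1^p,\ldots,y_k^p)$ we have $\chi^a\equiv0$ for $a>p-r$, and $\chi^{p-r}\equiv c\,(y_1\cdots y_k)^{p-r}$ for some $c\in\FF_p^*$.
\end{lemma}

\begin{proof}
A monomial $\prod_iy_i^{ka_i}$ survives if and only if $a_i\leq(p-r)/k$ for all $i$. This forces $\sum_ia_i\leq p-r$, with equality only when all $a_i$ equal $(p-r)/k$. The corresponding multinomial coefficient is prime to $p$, since $p-r<p$.
\end{proof}

Fix a finite period $\omega$, written as in (\ref{eq_normal}), and integers $k,r,\ell,s$ such that
\begin{equation}\label{eq_parameters}
2\leq r<k,\qquad\ell\ \text{is even},\qquad\max\{r+1,D,6\}\leq s<\ell.
\end{equation}
Besides $x_1,\ldots,x_n$, we use the variables
$$y_1,\ldots,y_k,\quad z_1,\ldots,z_{\ell},\quad w_1,\ldots,w_{3s},\quad u,\quad t_1,\ldots,t_4.$$
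We denote by $X$, $Y$, $Z$, $W$ the products of all the $x_i$, $y_i$, $z_i$, $w_i$, respectively, and put
$$\chi=\sum_iy_i^k,\qquad\phi=\sum_iz_i^{\ell},\qquad\xi=\sum_iw_i^{3s},\qquad\Lambda=\sum_v\mu_vx^{s\one-v}.$$
Since $s\geq D$, the last one is a polynomial, homogeneous of degree $ns-D$. Consider
\begin{align*}
A_1&=h\,\chi\,\xi\,u^3, & A_3&=(X\chi\,\phi\,Wu)^2,\\
A_2&=g\,h^{r-1}\,Y^{r-1}\,\xi\,u^3, & A_4&=\Lambda\,\chi^{s-r}\,Y^{r-1}u^3,
\end{align*}
and let $F=t_1A_1+t_2A_2+t_3A_3+t_4A_4$.

\begin{theorem}\label{thm_converse}
If $p\equiv r\pmod k$ and $p\equiv s\pmod{\ell}$, then
$$\fpt(F_p)>\frac12-\frac{s-4}{2p}-\frac{r-1}{p^2}\quad\text{if and only if}\quad\omega(p)\neq0.$$
\end{theorem}

The bound in the theorem is $(pa+b)/p^2$, where
$$a=\frac{p-s}{2}+1\quad\text{and}\quad b=p-r+1.$$
These are integers between $1$ and $p-1$, since $\ell$ is even and $r\geq2$. The two digits play different roles. Only the term $A_3^{a-1}A_4$ of $F^a$ will survive, and it encodes the linear form $\mu$. After that, only the term $A_1^{b-1}A_2$ of $F^b$ can survive, and it contains $gh^{p-1}$.

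\begin{proof}
We work over $\FF_p$, and denote by $\frm$ the ideal generated by all the variables. Each $A_i$ is homogeneous. If we give the $t_i$ suitable positive weights, then $F$ is homogeneous too, and so are the ideals $\kappa^e(F^mR)$. Such an ideal is the unit ideal if and only if it is not contained in $\frm$. By (a) and (\ref{eq_adjoint}), we therefore need to show that
\begin{equation}\label{eq_goal}
F^{pa+b}\notin\frm^{[p^2]}\quad\text{if and only if}\quad\omega(p)\neq0.
\end{equation}
Any product of the $A_i$ is a product of polynomials in the disjoint sets of variables $x$, $y$, $z$, $w$, $u$. We call these its $x$-factor, its $y$-factor, and so on. Such a product lies outside $\frm^{[p^e]}$ if and only if each of its factors does.

\smallskip
\noindent{\bf Step 1}. We compute $F^a$ modulo $\frm^{[p]}$. Suppose that $\prod_iA_i^{a_i}\notin\frm^{[p]}$, with $\sum_ia_i=a$. Put $j=a_1+a_2+a_4$, so that
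$$2a_3=p-s+2-2j.$$
The $z$-factor is $\phi^{2a_3}$, hence Lemma~\ref{lem_fermat} gives $j\geq1$. The $u$-factor has degree $2a_3+3j=p-s+2+j$, hence $j\leq s-3$.

The $w$-factor is $W^{2a_3}\xi^{a_1+a_2}$. If $a_1+a_2\geq1$, then each of its monomials has an exponent at least $2a_3+3s\geq p+8$, which is impossible. Thus $a_1=a_2=0$ and $a_4=j$.

The $y$-factor is now homogeneous of degree $k(2a_3+(s-1)j)$, and this must be at most $k(p-1)$. This says that $(s-3)j\leq s-3$, so $j=1$.

The only possible term is therefore
$$A_3^{a-1}A_4=X^{p-s}\Lambda\cdot\chi^{p-r}Y^{r-1}\cdot\phi^{p-s}\cdot W^{p-s}\cdot u^{p-s+3}.$$
Using Lemma~\ref{lem_fermat} for $\chi$ and $\phi$, we get $F^a\equiv c\,t_3^{a-1}t_4M$ modulo $\frm^{[p]}$, where $c\in\FF_p^*$ and
$$M=X^{p-s}\Lambda\cdot Y^{p-1}\cdot Z^{p-s}\cdot W^{p-s}\cdot u^{p-s+3}.$$

\smallskip
\noindent{\bf Step 2}. Raising to the $p^{\rm th}$ power gives
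$$F^{pa+b}\equiv c\,t_3^{p(a-1)}t_4^p\,M^pF^b\pmod{\frm^{[p^2]}}.$$
When we expand $F^b$, the multinomial coefficients are nonzero, since $b<p$. Different terms carry different monomials in the $t_i$, all with exponents $<p^2$. Hence $F^{pa+b}\notin\frm^{[p^2]}$ if and only if
\begin{equation}\label{eq_term}
M^p\prod_iA_i^{b_i}\notin\frm^{[p^2]}
\end{equation}
for some $b_1,\ldots,b_4\geq0$ with sum $b$.

Suppose that (\ref{eq_term}) holds. Since $M^p$ has $y$-factor $Y^{p^2-p}$, we must have
$$\chi^{b_1+2b_3+(s-r)b_4}\,Y^{(r-1)(b_2+b_4)}\notin\frm^{[p]}.$$
As $s>r$, Lemma~\ref{lem_fermat} gives $b_1+b_3+b_4\leq p-r=b-1$, that is, $b_2\geq1$. Considering degrees, we also get
$$b_1+(r-1)b_2+2b_3+(s-1)b_4\leq p-1.$$
Subtracting $\sum_ib_i=p-r+1$, this becomes
$$(r-2)(b_2-1)+b_3+(s-2)b_4\leq0.$$
Therefore $b_3=b_4=0$. The $x$-factor in (\ref{eq_term}) is then homogeneous of degree
$$p(np-D)+D(b-b_2)+(rD-n)b_2=n(p^2-1)+(b_2-1)\bigl((r-1)D-n\bigr).$$
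This is at most $n(p^2-1)$, and $(r-1)D>n$, so $b_2=1$. We conclude that (\ref{eq_term}) can hold only for $(b_1,b_2,b_3,b_4)=(p-r,1,0,0)$.

\smallskip
\noindent{\bf Step 3}. We examine the factors of $M^pA_1^{p-r}A_2$ modulo $\frm^{[p^2]}$. By Lemma~\ref{lem_fermat}, the $y$-factor is a nonzero multiple of $Y^{p^2-1}$. The $z$-factor $Z^{p(p-s)}$ is nonzero. The $u$-factor has degree $p(p-s+3)+3b$, which is less than $p^2$ since $s\geq6$. The $w$-factor is $W^{p(p-s)}\xi^b$. Dividing $b$ as evenly as possible among the terms of $\xi$, we find in $\xi^b$ a monomial with all exponents at most $b+3s<ps$, so this factor is nonzero too.

It remains to consider the $x$-factor $X^{p(p-s)}\Lambda^p\,gh^{p-1}$. It is homogeneous of degree $n(p^2-1)$, so it lies outside $\frm^{[p^2]}$ if and only if its coefficient of $X^{p^2-1}$ is nonzero. Since $\Lambda^p=\sum_v\mu_vx^{p(s\one-v)}$, this coefficient is
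$$\sum_v\mu_v\cdot[x^{pv-\one}](gh^{p-1})=\omega(p).$$
This proves (\ref{eq_goal}).
\end{proof}

\begin{proof}[Proof of Theorem~B]
Choose an odd prime $k$ with $1/(k-1)<\epsilon/2$. Then choose a power $\ell$ of $2$ so large that the odd residues smaller than $\max\{k,D,6\}$ form a proportion $<\epsilon/2$ of the odd residues mod $\ell$. Consider the progressions $p\equiv r\pmod k$, $p\equiv s\pmod{\ell}$, with $2\leq r<k$ and with $s$ odd, $\max\{k,D,6\}\leq s<\ell$. By Dirichlet's theorem, they contain a set of primes of density $>1-\epsilon$. Each satisfies (\ref{eq_parameters}), and we apply Theorem~\ref{thm_converse}.
\end{proof}

\begin{corollary}\label{cor_density}
The following are equivalent:
\begin{enumerate}
\item[i)] For every nonconstant polynomial $f$ over $\ZZ$, every rational function $Q$ and every arithmetic progression, the set of primes $p$ in the progression with $\fpt(f_p)=Q(p)$ has a natural density.
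\item[ii)] For every finite period $\omega$, the set $\cZ(\omega)$ has a natural density.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem_ring}, the complements of the sets $\cZ(\omega)$ are closed under finite intersections. Up to finitely many primes, the characteristic function of any constructible set is therefore an integer linear combination of their characteristic functions. Hence ii) implies i), by Corollary~\ref{cor_fpt} and Example~\ref{ex_congruence}.

Assume i), and apply Theorem~B to $\omega$ and $\epsilon$. In each of the resulting progressions, the primes with $\omega(p)\neq0$ are those with $\fpt(F_p)>\theta(p)$. By Corollary~\ref{cor_fpt}, up to a finite set these form a finite disjoint union of sets as in i). The upper and lower densities of $\cZ(\omega)$ thus differ by at most $\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{example}
Let $E$ be an elliptic curve over $\QQ$, with Frobenius traces $a_p$, and let $c\in\ZZ$. By Example~\ref{ex_count}, there is a finite period equal to $a_p-c$ mod $p$ for $p\gg0$. By Hasse's bound, it vanishes at a large $p$ if and only if $a_p=c$. On each progression in Theorem~B, the set $\{p\mid a_p=c\}$ is therefore cut out, up to finitely many primes, by an inequality for the $F$-pure threshold of a single polynomial. For $c=1$ these are the anomalous primes of $E$, which are primes of ordinary reduction.
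\end{example}

\begin{example}
Let $K/\QQ$ be a Galois extension. Applying Theorem~B to the number of $\FF_p$-points of $\Spec\cO_K$, we get a polynomial $F$ such that a large prime $p$ in the given progression splits completely in $K$ if and only if $\fpt(F_p)>\theta(p)$.

Suppose that the Galois group is the alternating group on five letters, so that $K$ is linearly disjoint from all cyclotomic fields. By Chebotarev's theorem, the inequality then holds with relative density $1/60$ in every subprogression containing infinitely many primes. Hence $\fpt(F_p)$ is not given by rational functions depending on a congruence class of $p$, even after discarding a set of primes of density zero.
\end{example}

\bigskip

We close with some questions that these results leave open.

\begin{question}
Is the zero set of a finite period equal, up to a set of density zero, to a set defined by Frobenius classes in a number field? If so, Theorem~A gives for every $f$ a number field that governs all the polynomials $b_{f_p}^{(e)}$, for $p$ outside a set of density zero. This may be compared with the question about completely split primes in \cite[\S 3]{Mu1}.
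\end{question}

\begin{question}
The polynomials in Theorem~\ref{thm_converse} have many variables and nonisolated singularities. Which constructible sets occur for isolated singularities, or for plane curves?
\end{question}

\begin{question}
Our construction avoids the primes $p\equiv1\pmod k$, at which the Fermat hypersurface has nonzero Hasse invariant. Which constructible sets are detected by $F$-jumping exponents among the primes $p\equiv1\pmod N$, where $N$ is a common denominator of the roots of $b_f$?
\end{question}

\end{document}
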